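\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ann}{\mathrm{ann}}
\DeclareMathOperator{\tr}{tr}

\title{The equivalence of Franz--Parisi monotonicity and low-degree\\
MMSE lower bounds follows from two moments of the overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsirkas, Wang and Zadik showed that, in Gaussian additive models whose priors
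have nonnegative low-order cumulants, the slope of the annealed Franz--Parisi
(FP) potential governs the correlation that low-degree polynomials can achieve
with the signal.

We give a short, self-contained proof of both directions of their theorem, over
its whole range of degrees and for continuous and discrete priors at once. Let
$R$ be the overlap of two independent signals, $\sigma=\|R\|_2$ and
$\rho=\|R\|_{D+1}$. The theorem follows from the inequalities
\[
\frac{\lambda\sigma^2}{1+\lambda\sigma}
\le \Corr^{\le D}_{P_0}(\lambda)^2\le \rho\,e^{4\lambda\rho}.
\]
The first is the performance of a linear estimator. The second holds because
nonnegative cumulants are no larger than the corresponding moments. The same
argument removes the cumulant hypothesis at the cost of a factor $D$ in the
signal-to-noise ratio. For polylogarithmic degrees, the equivalence therefore
needs no condition on the signs of the cumulants.
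\end{abstract}

\section{Introduction}

In many high-dimensional estimation problems, efficient algorithms appear to
need a much stronger signal than exhaustive search does. Low-degree polynomials
and free energy landscapes give two ways of predicting how much stronger. This
paper concerns the theorem that links the two for estimation in Gaussian noise.

\paragraph{Low-degree estimation}
In a Gaussian additive model (GAM) with signal-to-noise ratio (SNR) $\lambda>0$,
one observes
\[
Y=\sqrt\lambda\,X+Z,
\]
where $X\sim P_0$ and $Z\sim N(0,I_n)$ are independent. Throughout, $P_0$ has
finite moments of all orders. The degree-$D$ correlation is defined by
\[
\Corr^{\le D}_{P_0}(\lambda)^2
=\sum_{i=1}^n\ \sup_{\deg g\le D,\ \E g(Y)^2=1}\E[X_i\,g(Y)]^2 .
\]
The least mean squared error of a degree-$D$ estimator, the low-degree MMSE,
equals $\E\|X\|^2-\Corr^{\le D}_{P_0}(\lambda)^2$. Following the low-degree
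approach to detection \cite{HS17,KWB22}, Schramm and Wein \cite{SW22} bounded
the correlation by a weighted sum of squared cumulants of the prior.

\paragraph{The annealed Franz--Parisi potential}
Let $X'$ be an independent copy of $X$, and let $p$ be the density or mass
function of the overlap $R=\langle X,X'\rangle$. The annealed form of the
potential of Franz and Parisi \cite{FP95} is
\[
\F_{\ann,\lambda}(q)=-\lambda q-\log p(q).
\]
The physics prediction is that efficient algorithms stall at overlaps where the
potential increases.

\paragraph{Prior results and their proofs}
Bandeira et al.\ \cite{BEH22} related this potential to low-degree detection.
Li \cite{Li26} derived hardness of recovery from bounds on low-degree
detection, conditionally on the low-degree conjecture. Tsirkas, Wang and Zadik
\cite{TWZ26} proved an unconditional equivalence between the monotonicity of the
potential and low-degree MMSE bounds. Theirs is the only earlier proof of this
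equivalence that we know.

To bound the correlation from above, they truncate the overlap, expand its
log-moment generating function, and estimate the effect of the truncation on
every joint cumulant. They then compare the cumulants of the products $X_iX_i'$
with squared cumulants of $X$, by a sum over connected partitions. To bound the
correlation from below, they average Hermite-weighted samples from the prior.
The analysis uses a law of large numbers for $U$-statistics and truncated
exponentials of the overlaps of three replicas.

\subsection{Contributions}

We prove the main theorem of \cite{TWZ26} without any of these steps. Write
$\|\cdot\|_r$ for the $L^r$ norm and, for an integer $D\ge1$, set
\[
\sigma=\|R\|_2,\qquad \rho=\|R\|_{D+1}.
\]
We show that for every $n$, $D$ and $\lambda$,
\begin{equation}\label{eq:sandwich}
\frac{\lambda\sigma^2}{1+\lambda\sigma}
\le \Corr^{\le D}_{P_0}(\lambda)^2\le \rho\,e^{4\lambda\rho}.
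\end{equation}
The left inequality holds for every prior. The right one holds when the
cumulants of order at most $D$ are nonnegative. H\"older's and Markov's
inequalities then compare $\rho$ and $\sigma$ with quantiles of $|R|$, which
gives the equivalence.

\begin{theorem}[Informal; see Theorems \ref{thm:upper}, \ref{thm:lower} and
\ref{thm:general}]\label{thm:informal}
Let $q(D)$ be the upper $e^{-D}$-quantile of $|R|$. Under the regularity
conditions of \cite{TWZ26}, and for polylogarithmic $D$,
\[
\Corr^{\le D}_{P_0}\bigl(\lambda+\F'_{\ann,\lambda}(q(D))\bigr)^2\approx q(D),
\]
where $\approx$ allows polylogarithmic factors in the SNR and in the correlation.
\end{theorem}

Theorems \ref{thm:upper} and \ref{thm:lower} are the precise statements of
\cite{TWZ26}, with somewhat weaker hypotheses; Remark \ref{rem:rounding}
explains how the parameter $D_n'$ of that paper has to be read. They cover all
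polynomially bounded degrees. Theorem \ref{thm:general} is an addition. It
shows that Theorem \ref{thm:informal} does not need nonnegative cumulants.

\section{Main Result: FP monotonicity and the low-degree correlation}

\begin{definition}[Overlap quantiles]
For $t>0$ let $q(t)=\inf\{y:\P(|R|\le y)\ge 1-e^{-t}\}$. By right continuity,
$\P(|R|>q(t))\le e^{-t}$.
\end{definition}

We first take $p$ to be a density, positive and differentiable at $q(D)$. The
potential enters only through the identity
\begin{equation}\label{eq:slope}
u+\F'_{\ann,u}(q(D))=-(\log p)'(q(D))=:s(D)\qquad\text{for every }u>0 .
\end{equation}
In particular, $\F'_{\ann,\lambda}(q(D))\ge0$ if and only if $\lambda\le s(D)$.

\subsection{The upper bound on the low-degree correlation}

\begin{assumption}\label{ass:upper}
Let $C,C_1,L,\phi>0$ be constants, $1\le D_n\le n^C$ integers, $A_n>0$, and
$t_n=D_n\log^2n$.
\begin{enumerate}
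\item[(1)] All joint cumulants of the coordinates of $X$ of order at most $D_n$,
repetitions allowed, are nonnegative.
\item[(2)] The marginals are sub-Weibull: $\|X_i\|_r\le Lr^{1/\phi}$ for all $i$
and all $r\ge1$.
\item[(3)] $q(t_n)\ge n^{-C_1}$.
\item[(4)] $s(D_n)\le A_n/(q(t_n)\log n)$.
\end{enumerate}
\end{assumption}

This is \cite[Assumption 2.4]{TWZ26} without the requirement
$q(t_n)\ge(\log n)^{-D_n/2}$.

\begin{theorem}[Hardness from an increasing potential;
{\cite[Theorem 2.7]{TWZ26}}]\label{thm:upper}
Suppose Assumption \ref{ass:upper} holds, and let $D_n'=(1+o(1))t_n$. There is
$\varepsilon_n=n^{-\omega(1)}$ such that, for all large $n$ and all
$0<\theta\le s(D_n)/A_n$,
\begin{equation}\label{eq:upper}
\Corr^{\le D_n}_{P_0}(\theta)^2\le e^{8/\log n}\bigl(q(D_n')+\varepsilon_n\bigr).
\end{equation}
Consequently, suppose $q(D_n')\ge n^{-C_1}$, which is automatic if
$D_n'\ge t_n$. Then for large $n$,
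\[
\Corr^{\le D_n}_{P_0}\Bigl(\tfrac1{A_n}\bigl(u+\F'_{\ann,u}(q(D_n))\bigr)\Bigr)^2
\le 2q(D_n')
\]
for every $u>0$ that makes the argument positive. Moreover,
$\F'_{\ann,\lambda}(q(D_n))\ge0$ implies
$\Corr^{\le D_n}_{P_0}(\lambda/A_n)^2\le2q(D_n')$.
\end{theorem}

The proof is in Section \ref{sec:upper}.

\subsection{The lower bound on the low-degree correlation}

\begin{assumption}\label{ass:lower}
Let $c,c_1,c_2,\kappa>0$ be constants, $D_n\ge1$ integers, and $B_n>0$.
\begin{enumerate}
\item[(1)] $c_1B_nt^\kappa\le q(t)\le c_2B_nt^\kappa$ for all
$t>0$.\footnote{This already implies that $P_0$ has all moments. It gives
$R\in L^r$ for all $r\ge1$. By Fubini's theorem, the linear subspace
$\{v:\langle X,v\rangle\in L^r\}$ then contains $X$ almost surely, so
$\|X\|\in L^r$.}
\item[(2)] $s(D_n)\ge c/q(D_n)$.
\end{enumerate}
\end{assumption}

This is \cite[Assumption 2.8]{TWZ26} without the growth conditions on $D_n$ and
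$B_n$.

\begin{theorem}[Easiness from a decreasing potential;
{\cite[Theorem 2.9]{TWZ26}}]\label{thm:lower}
Suppose Assumption \ref{ass:lower} holds. There is $C'=C'(c,c_1,c_2)>0$ such
that, for all $n$ and all $\theta\ge s(D_n)$,
\[
\Corr^{\le D_n}_{P_0}(\theta)^2>\frac{C'}{D_n^{2\kappa}}\,q(D_n).
\]
In particular, this holds at $\theta=u+\F'_{\ann,u}(q(D_n))$ for every $u>0$.
Moreover, $\Corr^{\le D_n}_{P_0}(\lambda)^2\le C'q(D_n)/D_n^{2\kappa}$ implies
$\F'_{\ann,\lambda}(q(D_n))\ge0$.
\end{theorem}

The proof is in Section \ref{sec:lower}.

\subsection{Discrete priors}

When $p$ is a mass function, choose steps $a(q)>0$ with $q+a(q)$ in its support,
and read $f'(q)$ as $(f(q+a(q))-f(q))/a(q)$. The function $q\mapsto q$ still has
derivative $1$, so \eqref{eq:slope} remains true. Our proofs use nothing else
about the derivative. They therefore also prove the discrete statements
\cite[Theorems 2.11 and 2.13]{TWZ26}.

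\begin{remark}[On $D_n'$]\label{rem:rounding}
The condition $q(D_n')\ge n^{-C_1}$ is not written in the statements of
\cite{TWZ26}, but the proof there applies item (3) at $D_n'$. Some such
condition is necessary when $D_n'<t_n$. Take $X=\xi e_1$, with $\xi$ Poisson and
$\P(\xi\ge1)^2=e^{-D_n'}$, and take $a\equiv1$. Then $q(t_n)\ge1$ and
$s(D_n)>0$, and Assumption \ref{ass:upper} holds for large enough $A_n$. Yet
$q(D_n')=0$, while a constant estimator has positive correlation. Inequality
\eqref{eq:upper} needs no such condition.
\end{remark}

\subsection{Proof ideas}

The Schramm--Wein bound is a weighted sum of squared Frobenius norms of the
cumulant tensors of $X$. If the cumulants are nonnegative, then each cumulant
tensor lies entrywise between zero and the moment tensor $\E X^{\otimes k}$,
whose squared norm is exactly $\E R^k$. So the sum is controlled directly by
moments of the overlap. For the lower bound, we multiply $Y$ by the second
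moment matrix of the prior.

The ingredients have the following sources. Lemma \ref{lem:sw} is
\cite[Theorem 2.2]{SW22}. We reprove it by applying the classical cumulant
expansion (see, e.g., \cite{Bar86}) to produce a dual certificate in the sense
of Sohn and Wein \cite{SW25}. The identity $\|\E X^{\otimes k}\|_F^2=\E R^k$
underlies the formula for the low-degree likelihood ratio in \cite{KWB22}.
Splitting an overlap moment at a quantile is an idea of \cite{BEH22}. The
inequality ``cumulant $\le$ moment'' is elementary, and it appears in
\cite[Section 8]{TWZ26}, where it helps to verify item (1) for sparse priors.
Our contribution is to notice that it also proves the main theorem. Finally, our
linear estimator is, up to scale, the degree-one part of the estimator of
\cite{TWZ26}, with the sample average replaced by an expectation.

\section{Application: cumulants of either sign}

\begin{theorem}\label{thm:general}
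For every prior and every $D\ge1$, if $4D\lambda\rho<1$, then
\begin{equation}\label{eq:general}
\Corr^{\le D}_{P_0}(\lambda)^2\le\frac{\rho}{1-4D\lambda\rho}.
\end{equation}
Consequently, Theorem \ref{thm:upper} holds without item (1) of Assumption
\ref{ass:upper}, provided that in its conclusions $A_n$ is replaced by $D_nA_n$
and $e^{8/\log n}$ by $(1-8/\log n)^{-1}$.
\end{theorem}

The proof is in Section \ref{sec:general}. It is not needed for Theorems
\ref{thm:upper} and \ref{thm:lower}.

As an illustration, consider tensor PCA with $X=v^{\otimes r}$, where $r$ is
fixed and $v$ is uniform on $\{\pm1\}^m$. Item (1) fails for $D\ge4$, because a
uniform sign has fourth cumulant $-2$. Khintchine's inequality gives
$\rho\le\bar\rho:=(r(D+1)m)^{r/2}$. By \eqref{eq:general}, for
$\lambda\le1/(8D\bar\rho)$ the degree-$D$ MMSE is at least $m^r-2\bar\rho$,
which is $(1-o(1))m^r$ when $D=o(m)$. Analyses specific to tensor PCA can be
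found in \cite{KMW24,FS26}.

\section{Conclusion}

The equivalence of \cite{TWZ26} is a consequence of the moment bounds
\eqref{eq:sandwich}. We close with two comments.

\begin{itemize}
\item \textbf{The role of the degree.} The estimator behind Theorem
\ref{thm:lower} is linear. Under Assumption \ref{ass:lower}, the benchmark
$q(D)/D^{2\kappa}$ therefore does not measure any advantage of high degree over
degree one.
\item \textbf{The factor $D$ for general priors.} We do not know whether the
factor $D$ in \eqref{eq:general} can be replaced by a constant. Lemma
\ref{lem:sw} cannot achieve this. For a single uniform sign, $\rho=1$ and the
cumulant of order $k+1$ has size of order $k!(2/\pi)^k$ for odd $k$. The sum in
the lemma is then exponentially large in $D$ once $\lambda D$ exceeds a large
constant.
\end{itemize}

\section{Notation for the proofs}

We use standard notation for multi-indices $\alpha\in\mathbb Z_{\ge0}^n$, and
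$e_i$ is the $i$th basis vector. The Frobenius norm $\|T\|_F$ of a tensor is the
Euclidean norm of its entries. It is unchanged by permuting the modes, and
$\|T\otimes T'\|_F=\|T\|_F\|T'\|_F$. The probabilists' Hermite polynomials
$H_\alpha$ satisfy
\[
\E[H_\alpha(Z)H_\beta(Z)]=\alpha!\,\mathbf 1_{\alpha=\beta},\qquad
\E[\partial^\alpha h(Z)]=\E[h(Z)H_\alpha(Z)]
\]
for every polynomial $h$. The second identity is Gaussian integration by parts.

\section{Proof of hardness from an increasing potential (Theorem \ref{thm:upper})}
\label{sec:upper}

\subsection{Background on cumulants}

Let $\Phi(t)=\sum_\alpha\E[X^\alpha]\,t^\alpha/\alpha!$, viewed as a formal
power series. The cumulants are $\kappa_\alpha=\partial^\alpha\log\Phi(0)$. Let
$M_k=\E X^{\otimes k}$ and $K_k$ be the tensors of $k$th derivatives at $0$ of
$\Phi$ and of $\log\Phi$, with $M_0=1$. The Leibniz rule applied to
$\partial_i\Phi=(\partial_i\log\Phi)\,\Phi$ gives
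\begin{equation}\label{eq:rec}
\E[X_iX^\gamma]=\sum_{\alpha\le\gamma}\binom\gamma\alpha\kappa_{\alpha+e_i}\,
\E X^{\gamma-\alpha}.
\end{equation}
In tensor notation, with $i_S=(i_j)_{j\in S}$, the same identity reads
\begin{equation}\label{eq:rectensor}
M_{k+1}(i,i_1,\dots,i_k)=\sum_{S\subseteq[k]}K_{|S|+1}(i,i_S)\,
M_{k-|S|}(i_{[k]\setminus S}).
\end{equation}
Since $X$ and $X'$ are independent,
\begin{equation}\label{eq:moment}
\|M_k\|_F^2=\E\langle X^{\otimes k},X'^{\otimes k}\rangle=\E R^k\le\rho^k
\qquad(k\le D+1).
\end{equation}

\subsection{Key lemmas}

\begin{lemma}[Schramm--Wein bound]\label{lem:sw}
For every prior,
$\displaystyle\Corr^{\le D}_{P_0}(\lambda)^2\le
\sum_{k=0}^D\frac{\lambda^k}{k!}\|K_{k+1}\|_F^2$.
\end{lemma}

\begin{lemma}[Cumulants are dominated by moments]\label{lem:dom}
If the cumulants of order at most $D$ are nonnegative, then
$\|K_{k+1}\|_F\le2^k\rho^{(k+1)/2}$ for $0\le k\le D$.
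\end{lemma}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Write $D=D_n$. The two lemmas give the right half of \eqref{eq:sandwich}:
\begin{equation}\label{eq:exp}
\Corr^{\le D}_{P_0}(\theta)^2\le\rho\sum_{k=0}^D\frac{(4\theta\rho)^k}{k!}
\le\rho\,e^{4\theta\rho}.
\end{equation}
It remains to compare $\rho$ with the quantiles. By the inequalities of
Minkowski and H\"older,
\[
\rho\le q(t)+\bigl\|R\,\mathbf 1_{|R|>q(t)}\bigr\|_{D+1}
\le q(t)+\|R\|_{2D+2}\,e^{-t/(2D+2)}.
\]
Item (2) and the bound $D\le n^C$ give
$\|R\|_{2D+2}\le\sum_i\|X_i\|_{2D+2}^2\le nL^2(2D+2)^{2/\phi}=n^{O(1)}$. If
$t\ge t_n/2$, then $t/(2D+2)\ge(\log^2n)/8$. Hence
\begin{equation}\label{eq:rhoq}
\rho\le q(t)+\varepsilon_n\quad\text{for all }t\ge t_n/2,\qquad
\text{where }\varepsilon_n=n^{O(1)}e^{-(\log^2n)/8}=n^{-\omega(1)}.
\end{equation}
Taking $t=t_n$ and using item (3), we get $\rho\le2q(t_n)$ for large $n$. Item
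(4) then gives
\begin{equation}\label{eq:small}
\theta\rho\le 2/\log n\qquad\text{whenever }0<\theta\le s(D)/A_n .
\end{equation}
Substituting \eqref{eq:small}, and \eqref{eq:rhoq} with $t=D_n'$, into
\eqref{eq:exp} proves \eqref{eq:upper}. If $q(D_n')\ge n^{-C_1}$, the right side
of \eqref{eq:upper} is $(1+o(1))q(D_n')$. The last two claims are the cases
$\theta=s(D)/A_n$ and $\theta=\lambda/A_n$, by \eqref{eq:slope}.
\end{proof}

\subsection{Proofs of the key lemmas}

\begin{proof}[Proof of Lemma \ref{lem:sw}]
Since $\partial^\alpha x^\gamma=\alpha!\binom\gamma\alpha x^{\gamma-\alpha}$,
identity \eqref{eq:rec} says that
\[
\E[X_i\,h(X)]=\sum_\alpha\frac{\kappa_{\alpha+e_i}}{\alpha!}\,
\E[\partial^\alpha h(X)]
\]
for every monomial $h$, and so for every polynomial $h$. Let $\deg g\le D$.
Apply this identity to $h(x)=g(\sqrt\lambda\,x+Z)$ with $Z$ fixed, then average
over $Z$. Integration by parts in $Z$ gives
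$\E[(\partial^\alpha g)(Y)]=\E[g(Y)H_\alpha(Z)]$, so
\[
\E[X_i\,g(Y)]=\E[W_i\,g(Y)],\qquad\text{where}\quad
W_i=\sum_{|\alpha|\le D}\frac{\lambda^{|\alpha|/2}\kappa_{\alpha+e_i}}{\alpha!}
H_\alpha(Z).
\]
By Cauchy--Schwarz and orthogonality,
\[
\Corr^{\le D}_{P_0}(\lambda)^2\le\sum_i\E W_i^2
=\sum_i\sum_{|\alpha|\le D}
\frac{\lambda^{|\alpha|}\kappa_{\alpha+e_i}^2}{\alpha!}.
\]
This is the claimed sum, because a multi-index $\alpha$ of size $k$ arises from
exactly $k!/\alpha!$ tuples $(i_1,\dots,i_k)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dom}]
By induction, \eqref{eq:rectensor} shows that $M_1,\dots,M_D$ have nonnegative
entries. So for $1\le j\le D$ every term in the expansion \eqref{eq:rectensor}
of $M_j$ is nonnegative, and one of these terms is $K_j$. Thus
$0\le K_j\le M_j$ entrywise, and \eqref{eq:moment} gives
\[
\|K_j\|_F\le\rho^{j/2}\qquad(1\le j\le D).
\]
To reach order $D+1$, where no sign is assumed, solve \eqref{eq:rectensor} for
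the term $S=[k]$ and use the triangle inequality:
\begin{equation}\label{eq:triangle}
\|K_{k+1}\|_F\le\|M_{k+1}\|_F
+\sum_{j=0}^{k-1}\binom kj\|K_{j+1}\|_F\,\|M_{k-j}\|_F .
\end{equation}
For $k\le D$, only cumulants of order at most $D$ occur on the right. The right
side is therefore at most
$\bigl(1+\sum_{j<k}\binom kj\bigr)\rho^{(k+1)/2}=2^k\rho^{(k+1)/2}$.
\end{proof}

\section{Proof of easiness from a decreasing potential (Theorem \ref{thm:lower})}
\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $D=D_n$ and $M=\E XX^\top$. The matrix $M$ is positive semidefinite and
$\tr M^2=\E R^2=\sigma^2$, so its eigenvalues lie in $[0,\sigma]$. At SNR
$\theta$, the linear estimator $MY$ satisfies
\[
\E\langle MY,X\rangle=\sqrt\theta\,\sigma^2,\qquad
\E\|MY\|^2=\theta\tr M^3+\tr M^2\le\sigma^2(1+\theta\sigma).
\]
The definition of the correlation and Cauchy--Schwarz over the coordinates give
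$\E\langle MY,X\rangle\le\Corr^{\le D}_{P_0}(\theta)\,(\E\|MY\|^2)^{1/2}$. This
proves the left half of \eqref{eq:sandwich}:
\begin{equation}\label{eq:linear}
\Corr^{\le D}_{P_0}(\theta)^2\ge\frac{\theta\sigma^2}{1+\theta\sigma}.
\end{equation}
Markov's inequality gives $q(1)\le\sqrt e\,\sigma$. Item (1) of Assumption
\ref{ass:lower}, at $t=1$ and $t=D$, then yields $\sigma\ge b\,q(D)D^{-\kappa}$
with $b=c_1/(\sqrt e\,c_2)$. Item (2) gives $\theta\ge c/q(D)$ whenever
$\theta\ge s(D)$. The right side of \eqref{eq:linear} increases in both $\theta$
and $\sigma$, so
\[
\Corr^{\le D}_{P_0}(\theta)^2\ge\frac{cb^2D^{-2\kappa}q(D)}{1+cbD^{-\kappa}}
\ge\frac{cb^2}{1+cb}\cdot\frac{q(D)}{D^{2\kappa}}.
\]
Any positive $C'<cb^2/(1+cb)$ gives the stated inequality. The last two claims
follow from \eqref{eq:slope}, since $\F'_{\ann,\lambda}(q(D))<0$ means
$\lambda>s(D)$.
\end{proof}

\section{Proof for the application (Theorem \ref{thm:general})}
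\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:general}]
If $\rho=0$, then $X=0$ and there is nothing to prove. Otherwise put
$b_k=\|K_{k+1}\|_F/(k!\,\rho^{(k+1)/2})$. Inequalities \eqref{eq:moment} and
\eqref{eq:triangle} hold for every prior. For $k\le D$ they give
\[
b_k\le\frac1{k!}+\sum_{j<k}\frac{b_j}{(k-j)!}\le1+\sum_{j<k}b_j ,
\]
so $b_k\le2^k$ by induction. Lemma \ref{lem:sw} and the bound $k!\le D^k$ now
yield
\[
\Corr^{\le D}_{P_0}(\lambda)^2\le\rho\sum_{k=0}^Dk!\,(4\lambda\rho)^k
\le\frac{\rho}{1-4D\lambda\rho}.
\]
For the second claim, note that \eqref{eq:rhoq} and \eqref{eq:small} do not use
item (1). They give $\rho\le q(D_n')+\varepsilon_n$, and
$4D_n\theta\rho\le8/\log n$ whenever $\theta\le s(D_n)/(D_nA_n)$. Substitute
these bounds into \eqref{eq:general}.
\end{proof}

\end{document}
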